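\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conven}[thm]{Convention}

\newcommand{\disc}{\mathbf{D}}
\newcommand{\pure}{\textrm{\textsc{PBraid}}}

\begin{document}

\title[Swings and twists]{A short proof of the geometric presentations\\
for the pure braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Margalit and McCammond showed that the pure braid group is generated
by the Dehn twists about convex curves, subject only to triviality,
disjointness and lantern relations.  We prove this ``swing
presentation'', and the companion ``twist presentation'', by a short
induction that makes no use of Artin's relations.  The proof also
shows that commutation relations are needed only for nested curves,
and that one lantern relation for each set of three or more punctures
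is enough.
\end{abstract}

\maketitle

The first finite presentation of the pure braid group was found by
Artin \cite{Ar47}.  Margalit and McCammond \cite{MaMc09} obtained much
more memorable ones by putting the punctures in convex position.
Their proof, the only earlier one that we know of, takes Artin's
presentation as given and passes through three others.  Artin's five
families of relations are derived from a modified list, the modified
list from the twist relations, and the twist relations from the swing
relations.  Presentations on related generating sets have been given
by Luo \cite{Lu97}, who uses all Dehn twists, and by Hirose and Omori
\cite{HiOm22} and Namanya \cite{Na23}, who use curves around
consecutive punctures.

Here we prove the swing presentation directly, with no intermediate
presentation.  The one substantial fact we quote is that forgetting a
puncture has free kernel.  Induction along this map is classical: it
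underlies Artin's combing, and it is also the method of
\cite{HiOm22}.  The laborious step in such an induction is usually to
compute how each generator conjugates a fixed basis of the kernel.  We
avoid that step by letting the basis depend on the generator.  In a
suitable basis, a swing fixes some of the elements and conjugates all
the others by a single element of the kernel, and both facts are
instances of the rule that nested swings commute.  The commutation of
$T_{r,s}$ with $T_{ris,j}$, which is used in \cite[Lemma~3.6]{MaMc09}
to recover one of the modified Artin relations, is a precursor of this
observation.

In \S\ref{sec:pure} we recall the generators and check that the
relations hold, and \S\ref{sec:products} contains two lemmas of a few
lines each.  The twist presentation is proved in \S\ref{sec:twist}.
The main theorem, the swing presentation, is proved in
\S\ref{sec:swing}, independently of \S\ref{sec:twist}.  The last
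section collects some consequences.

\section{Pure braids}\label{sec:pure}

Nothing in this section is new.  The terminology is that of
\cite{MaMc09}.

\begin{defn}[Convex position]
Let $\disc$ be a convex disc in the plane, with $n$ interior points
called \emph{punctures}.  The punctures are the vertices of a convex
polygon and are labeled clockwise by $[n]=\{1,\dots,n\}$.  The
\emph{pure braid group} $\pure_n$ is the fundamental group of the
space of ordered $n$-tuples of distinct interior points of $\disc$,
based at the punctures.  For $B\subset[n]$, write $\disc_B$ for a small
neighborhood of the convex hull of $B$.

Two sets of punctures are \emph{non-crossing} if their convex hulls
are disjoint.  They are \emph{compatible} if they are non-crossing or
one contains the other.  A triple $(B,C,D)$ of disjoint sets is
\emph{admissible} if a clockwise tour of the polygon, suitably started,
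meets all of $B$, then all of $C$, then all of $D$.
\end{defn}

\begin{conven}
Sets of punctures are always nonempty, and $\subset$ allows equality.
Unions are written as juxtapositions and singletons lose their braces,
so $Bin$ means $B\cup\{i\}\cup\{n\}$.  We write $B<i$ when every
element of $B$ is less than $i$.  Products of motions are read from
left to right.
\end{conven}

\begin{defn}[Swings and twists]
The \emph{swing} $S_B$ identifies $\disc_B$ with a round disc,
preserving orientation, and gives it one full clockwise turn while the
other punctures stay still.  As a mapping class it is the Dehn twist
about the convex curve $\partial\disc_B$.

For non-crossing $B$ and $C$, the \emph{twist} $T_{B,C}=T_{C,B}$
contracts $B$ and $C$ to two small clusters, translates one cluster
once clockwise around the other inside $\disc_{BC}$, and expands them
again.  In particular $T_{i,j}=S_{ij}$.  The pairs $(B,C)$ and $(D,E)$
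are \emph{nested} if the union of one pair is contained in a member of
the other.
\end{defn}

Part (d) of the next lemma is the lantern relation of Dehn \cite{De38}
and Johnson \cite{Jo79}.  We include the familiar verification
(compare \cite[\S5.1]{FaMa12} and \cite[\S\S3--4]{MaMc09}) in order to
fix the order of the factors.

\begin{lem}[The relations hold]\label{lem:hold}
The following are true in $\pure_n$.
\begin{enumerate}
\item[(a)] $S_i=1$, and $S_B$ commutes with $S_C$ if $B$ and $C$ are
  compatible.
\item[(b)] $S_{BC}=S_BS_CT_{B,C}$ if $B$ and $C$ are non-crossing.
\item[(c)] $T_{B,CD}=T_{B,C}T_{B,D}$ if $(B,C,D)$ is admissible.
\item[(d)] $S_{BCD}S_BS_CS_D=S_{BC}S_{BD}S_{CD}$ if $(B,C,D)$ is
  admissible.
\item[(e)] $T_{B,C}$ commutes with $T_{D,E}$ if the pairs are nested,
  or if $BC$ and $DE$ are non-crossing.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A single puncture swings trivially, and compatible sets are
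surrounded by disjoint curves.

(b) All four motions take place in $\disc_{BC}$, so we may discard the
other punctures and work in $\mathbb{C}$.  After contracting, the
punctures lie at $b+z_k$ for $k\in B$ and at $z_k$ for $k\in C$, where
each $|z_k|$ is much smaller than $|b|$.  Sending them to
$\alpha b+\beta z_k$ and $\gamma z_k$, for unit complex numbers
$\alpha,\beta,\gamma$, maps a $3$-torus to the configuration space.
Run clockwise, its coordinate circles give $T_{B,C}$, $S_B$, $S_C$,
and its diagonal gives $S_{BC}$.

(c) Contract $B$ toward a puncture $b\in B$.  For $E=C$, $D$ or $CD$,
the twist $T_{B,E}$ translates this cluster along the loop at $b$ that
encircles $E$ clockwise in $\disc_{bE}$.  Seen from $b$, the set $C$
lies to the left of $D$, so the loop for $CD$ is homotopic to the loop
for $C$ followed by the loop for $D$.

(d) Use (b) to write (c) in terms of swings.  By (a), each of $S_B$,
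$S_C$, $S_D$ commutes with every swing that appears, and collecting
them on the left side gives (d).

(e) Each of $B,C,BC$ is compatible with each of $D,E,DE$.  Apply (b)
and (a).
\end{proof}

The fact we quote is the exact sequence of Fadell and Neuwirth
\cite{FaNe62}; see also \cite[Chapter~1]{Bi74}.

\begin{thm}[Forgetting a puncture]\label{thm:forget}
For $n\geq2$, forgetting the last puncture defines a surjection
$p\colon\pure_n\to\pure_{n-1}$.  Moving only the last puncture gives
an isomorphism from $\pi_1(\disc\setminus[n-1],n)$ to $\ker p$.
\end{thm}

The straight segments from $n$ to the other punctures meet only at
$n$.  Hence $\ker p$ is free with basis $S_{1n},\dots,S_{n-1,n}$.  A
swing or twist that does not involve $n$ is sent by $p$ to the element
with the same name, and $\pure_1$ is trivial.

\section{Ordered products}\label{sec:products}

This section is elementary group theory.  Let $G$ be any group, let
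$n\geq2$, and fix elements $x_1,\dots,x_{n-1}$ of $G$.

\begin{defn}[Ordered products]
Let $N$ be the subgroup generated by the $x_i$.  For
$B=\{b_1<\dots<b_k\}\subset[n-1]$, put $x_B=x_{b_1}\cdots x_{b_k}\in N$.
\end{defn}

\begin{lem}[Normalizing]\label{lem:normal}
Let $g\in G$ and $B\subset[n-1]$, and suppose that
\begin{enumerate}
\item $g$ commutes with $x_B$, and with $x_{Bi}$ for each
  $i\in[n-1]\setminus B$;
\item $gx_B$ commutes with $x_i$ for each $i\in B$.
\end{enumerate}
Then $g$ normalizes $N$.
\end{lem}

\begin{proof}
If $i\notin B$ then $x_{Bi}=ux_iv$, where $u$ and $v$ are words in the
$x_j$ with $j\in B$.  So $N$ is generated by the $x_{Bi}$ with
$i\notin B$ together with the $x_i$ with $i\in B$.  Conjugation by
$g^{\pm1}$ fixes the generators of the first kind.  Since
$g^{\pm1}=x_B^{\mp1}(gx_B)^{\pm1}$, on those of the second kind it
agrees with conjugation by $x_B^{\mp1}$, which lies in $N$.
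\end{proof}

The second lemma is the usual inductive step.

\begin{lem}[Adding a puncture]\label{lem:step}
Let $f\colon G\to\pure_n$ and $\iota\colon G'\to G$ be homomorphisms
such that $f(x_i)=S_{in}$ for all $i<n$ and
$p\circ f\circ\iota\colon G'\to\pure_{n-1}$ is an isomorphism.  If
$\iota(G')$ normalizes $N$, and these two subgroups generate $G$, then
$f$ is an isomorphism.
\end{lem}

\begin{proof}
The generators of $N$ are sent to a free basis of $\ker p$, so $f$
maps $N$ isomorphically onto $\ker p$.  Every element of $G$ has the
form $u\,\iota(h)$ with $u\in N$ and $h\in G'$.  If $f$ kills this
element, then applying $p$ shows that $h=1$, and so $u=1$ as well.
The image of $f$ contains $\ker p$ and maps onto $\pure_{n-1}$, so it
is all of $\pure_n$.
\end{proof}

\section{Twists}\label{sec:twist}

From now on lowercase letters denote the generators of an abstractly
presented group, and uppercase letters denote the braids they stand
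for.  Apart from its last sentence, the following is
\cite[Theorem~3.7]{MaMc09}.

\begin{thm}[Twist presentation]\label{thm:twist}
The group $\pure_n$ has a presentation with one generator
$t_{B,C}=t_{C,B}$, representing $T_{B,C}$, for each unordered pair of
non-crossing subsets of $[n]$, and with relations
\[\begin{array}{lll}
\textup{(T1)} & t_{B,C}\,t_{D,E}=t_{D,E}\,t_{B,C}
  & \textrm{for $BC$ and $DE$ non-crossing,}\\
\textup{(T2)} & t_{B,C}\,t_{D,E}=t_{D,E}\,t_{B,C}
  & \textrm{for $(B,C)$ and $(D,E)$ nested,}\\
\textup{(T3)} & t_{B,CD}=t_{B,C}\,t_{B,D}
  & \textrm{for $(B,C,D)$ admissible.}
\end{array}\]
The relations \textup{(T1)} may be omitted.
\end{thm}

\begin{proof}
Let $G_n$ be the group defined by (T2) and (T3).  All three families
hold in $\pure_n$ by Lemma~\ref{lem:hold}, so it suffices to show that
the natural map $f_n\colon G_n\to\pure_n$ is an isomorphism.  We use
induction; for $n=1$ both groups are trivial.  For $n\geq2$ the
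relations of $G_{n-1}$ are among those of $G_n$.  This gives a map
$\iota\colon G_{n-1}\to G_n$ with $p\circ f_n\circ\iota=f_{n-1}$.

Put $x_i=t_{n,i}$.  Repeated use of (T3) shows that $t_{n,C}=x_C$ for
every $C\subset[n-1]$, and that every generator is a product of
elements $t_{i,j}$ with the same or fewer punctures involved.  Thus
$N$ and $\iota(G_{n-1})$ generate $G_n$, and $\iota(G_{n-1})$ is
generated by the elements $g=t_{r,s}$ with $r<s<n$.

We apply Lemma~\ref{lem:normal} to such a $g$, with $B=\{r,s\}$.
Condition (1) is an instance of (T2).  For condition (2), note that
(T3) gives
\[gx_B=t_{r,s}\,t_{r,n}\,t_{s,n}=t_{r,sn}\,x_s,\]
which commutes with $x_s=t_{s,n}$ by (T2).  By (1) it also commutes
with $x_B=x_rx_s$, and therefore with $x_r$.  So $g$ normalizes $N$,
and Lemma~\ref{lem:step} completes the induction.
\end{proof}

\section{Swings}\label{sec:swing}

We come to the main theorem.  Apart from its last sentence, it is
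\cite[Theorem~4.10]{MaMc09}.

\begin{thm}[Swing presentation]\label{thm:swing}
The group $\pure_n$ has a presentation with one generator $s_B$,
representing $S_B$, for each nonempty $B\subset[n]$, and with relations
\[\begin{array}{lll}
\textup{(S1)} & s_B=1 & \textrm{for $|B|=1$,}\\
\textup{(S2)} & s_Bs_C=s_Cs_B & \textrm{for $B$ and $C$ compatible,}\\
\textup{(S3)} & s_{BCD}\,s_Bs_Cs_D=s_{BC}\,s_{BD}\,s_{CD}
  & \textrm{for $(B,C,D)$ admissible.}
\end{array}\]
It is enough to impose \textup{(S2)} when $B\subset C$, and
\textup{(S3)} for the triples $(j,B,i)$ with $B<i<j$.
\end{thm}

\begin{proof}
Let $G_n$ be the group defined by the shorter list of relations.  The
full list holds in $\pure_n$ by Lemma~\ref{lem:hold}, so it suffices
to show that the natural map $f_n\colon G_n\to\pure_n$ is an
isomorphism.  Both groups are trivial for $n=1$.  For $n\geq2$ the
relations of $G_{n-1}$ are among those of $G_n$, which gives a map
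$\iota\colon G_{n-1}\to G_n$ with $p\circ f_n\circ\iota=f_{n-1}$.  By
induction this composite is an isomorphism.

Put $x_i=s_{in}$.  We claim that
\begin{equation}\label{eq:key}
s_{Bn}=s_B\,x_B\qquad\textrm{for every }B\subset[n-1].
\end{equation}
For $|B|=1$ this is (S1).  If it holds for $B$, and $B<i<n$, then
(S1) and the lantern relation for $(n,B,i)$ give
\[s_{Bin}\,s_B=s_{Bn}\,s_{in}\,s_{Bi}=s_B\,x_{Bi}\,s_{Bi}.\]
Both $s_B$ and $s_{Bi}$ commute with $s_{Bin}$.  Hence
$x_{Bi}=s_{Bin}s_{Bi}^{-1}=s_{Bi}^{-1}s_{Bin}$, which is
\eqref{eq:key} for $Bi$.  This proves the claim.

By \eqref{eq:key} and $s_n=1$, the subgroups $N$ and $\iota(G_{n-1})$
generate $G_n$.  Now let $g=s_B$ with $B\subset[n-1]$.  If
$B\subset C\subset[n-1]$, then $g$ commutes with $x_C=s_C^{-1}s_{Cn}$,
because $B$ is contained in both $C$ and $Cn$.  If $i\in B$, then
$gx_B=s_{Bn}$ commutes with $x_i=s_{in}$, because $in\subset Bn$.  By
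Lemma~\ref{lem:normal}, $g$ normalizes $N$.  These elements $g$
generate $\iota(G_{n-1})$, so $f_n$ is an isomorphism by
Lemma~\ref{lem:step}.
\end{proof}

Reading $s_B$ as the Dehn twist about $\partial\disc_B$ gives the
mapping class group form of the theorem: the convex Dehn twists
generate, and the triviality, disjointness and lantern relations among
them are defining relations.  In the proof each kind of relation has
one job.  Lanterns express the new generators in terms of the old ones
and $N$, and nested commutations make $N$ normal.

\section{Final Comments}\label{sec:final}

We close with a count of the relations, and with the two other
presentations of pure mapping class groups given in \cite{MaMc09}.

\subsection{The number of lanterns}

The shorter list in Theorem~\ref{thm:swing} has one lantern relation
for each set of at least three punctures, namely $Bij$.  That makes
$2^n-1-n-\binom n2$ in all, and no smaller number will do.  Indeed,
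(S1) and (S2) alone define a group whose abelianization is free of
rank $2^n-1-n$.  Each further relation lowers the rank by at most one,
and $\pure_n$ is generated by the $\binom n2$ elements $S_{ij}$.

\subsection{The modified Artin presentation}

This presentation \cite[Theorem~2.3]{MaMc09} has generators $s_{ij}$
and the following relations, in which all indices are distinct:
\begin{enumerate}
\item[(A1)] $[s_{ij},s_{rs}]=1$ for $ij$ and $rs$ non-crossing;
\item[(A2)] $[s_{ij},s_{sj}s_{rs}s_{sj}^{-1}]=1$ for $r,i,s,j$ in
  clockwise order;
\item[(A3)] $s_{sj}s_{rs}s_{rj}=s_{rs}s_{rj}s_{sj}=s_{rj}s_{sj}s_{rs}$
  for $r,s,j$ in clockwise order.
\end{enumerate}
For $j=n$ these are exactly the hypotheses of Lemma~\ref{lem:normal},
with $x_i=s_{in}$, $g=s_{rs}$ and $B=\{r<s\}$.  Relation (A3) says
that $g$ commutes with $x_B$ and that $gx_B$ commutes with $x_s$, and
hence with $x_r$.  Given this, $g$ commutes with $x_{Bi}$ if and only
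if it commutes with $x_i$ (when $i<r$ or $i>s$), or with
$x_B^{-1}x_{Bi}=x_s^{-1}x_ix_s$ (when $r<i<s$).  These conditions are
(A1) and (A2).

The proof of Theorem~\ref{thm:swing} verifies the hypotheses in
$\pure_n$.  So the relations hold there for $j=n$, and by cyclic
relabeling for every $j$.  Lemmas~\ref{lem:normal} and~\ref{lem:step}
then show inductively that they are defining relations.

\subsection{Boundary components}

Let $n\geq2$.  Replace each puncture by a small hole, and let $M_n$ be
the mapping class group of the resulting surface, fixing the boundary
pointwise.  Then $M_n$ is isomorphic to the group $H_n$ defined by the
full families (S2) and (S3), as stated in \cite[Theorem~5.1]{MaMc09}.

To see this we use two cases of \cite[Theorem~3.18]{FaMa12}.  First,
filling each hole with a twice-punctured disc embeds $M_n$ in
$\pure_{2n}$.  Convex Dehn twists go to swings, so (S2) and (S3) hold
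in $M_n$ by Lemma~\ref{lem:hold}, and there is a map $H_n\to M_n$.
Second, filling each hole with a once-punctured disc gives a map
$M_n\to\pure_n$ whose kernel is free abelian on the Dehn twists about
the holes.  The elements $s_i$ are central in $H_n$ by (S2), so they
generate a normal subgroup that maps isomorphically onto this kernel.
The quotient by this subgroup maps isomorphically onto $\pure_n$ by
Theorem~\ref{thm:swing}.  Therefore $H_n\to M_n$ is an isomorphism.

\begin{thebibliography}{10}

\bibitem{Ar47}
E.~Artin, \emph{Theory of braids}, Ann. of Math. (2) \textbf{48}
(1947), 101--126.

\bibitem{Bi74}
J.~S. Birman, \emph{Braids, links, and mapping class groups}, Annals
of Mathematics Studies 82, Princeton University Press, 1974.

\bibitem{De38}
M.~Dehn, \emph{Die Gruppe der Abbildungsklassen}, Acta Math.
\textbf{69} (1938), 135--206.

\bibitem{FaNe62}
E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand.
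\textbf{10} (1962), 111--118.

\bibitem{FaMa12}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{HiOm22}
S.~Hirose and G.~Omori, \emph{Finite presentations for the balanced
superelliptic mapping class groups}, arXiv:2203.13413.

\bibitem{Jo79}
D.~Johnson, \emph{Homeomorphisms of a surface which act trivially on
homology}, Proc. Amer. Math. Soc. \textbf{75} (1979), 119--125.

\bibitem{Lu97}
F.~Luo, \emph{A presentation of the mapping class groups}, Math. Res.
Lett. \textbf{4} (1997), 735--739.

\bibitem{MaMc09}
D.~Margalit and J.~McCammond, \emph{Geometric presentations for the
pure braid group}, J. Knot Theory Ramifications \textbf{18} (2009),
1--20.  Statements are numbered as in arXiv:math/0603204.

\bibitem{Na23}
C.~Namanya, \emph{Pure braid group presentations via longest
elements}, J. Algebra \textbf{628} (2023), 1--21.

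\end{thebibliography}

\end{document}
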